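\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cJ}{\mathcal J}
\newcommand{\hf}{\tfrac12}

\begin{document}
\title{Bounds of arbitrary degree with best possible accuracy for ratios of modified Bessel functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The ratios $I_{\nu-1}(x)/I_\nu(x)$ and $K_{\nu+1}(x)/K_\nu(x)$ are compared with the functions $(Q+\sqrt{Q^2+PR})/(xR)$, where $P,Q,R$ are polynomials in $x^2$ of degrees at most $n,n-1,n-1$. For $\nu>n-1/2$, any $3n$ nodes in $[0,+\infty]$, distinct or not, determine exactly one interpolating function. Wherever this function is real and positive, the sign of its error is given by the position of $x$ among the nodes, so that double nodes produce bounds. The threshold $n-1/2$ cannot be lowered. Segura's theorem on the best bounds $(\alpha+\sqrt{\beta^2+\gamma^2x^2})/x$ corresponds to $n=1$, with one double node and one node at an endpoint, and we find the exact range of $\nu$ in each of its four cases. For $n\ge2$ and $\nu\ge20n$ all the interpolants are real and positive, with relative error at most $(15n/\nu)^n$ for all $x>0$. The order $\nu^{-n}$ is optimal.
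\end{abstract}

{\bf Keywords:} Modified Bessel functions, ratios, best bounds, Chebyshev systems.

{\bf MSC2020:} 33C10, 26D07, 41A05, 41A21.

\section{Introduction}

Let $\Phi_\nu(x)$ be either $I_{\nu-1}(x)/I_\nu(x)$ or $K_{\nu+1}(x)/K_\nu(x)$. Since the work of Amos \cite{Am}, the usual elementary estimates for these ratios have had the form
\begin{equation}\label{type}
B(\alpha,\beta,\gamma,x)=\frac{\alpha+\sqrt{\beta^2+\gamma^2x^2}}{x},\qquad \beta,\gamma\ge0;
\end{equation}
see \cite{HG13,HG24,SiSp,YZ} and the survey \cite{S24}. Extending a result of Hornik and Gr\"un \cite{HG13}, Segura \cite{S23} showed that, in suitable ranges of $\nu$, a function (\ref{type}) which is sharp at $0$ or $+\infty$ and tangent to $\Phi_\nu$ at a positive point is a global bound.

Three parameters allow only limited accuracy, and several other families have been studied. The rational bounds of N{\aa}sell \cite{Na} for the first kind ratio can be very accurate at $0$ and $+\infty$, but they are not sharp as $\nu\to+\infty$ with $x/\nu$ fixed. In that limit the relative error is $O(\nu^{-1})$ for the classical bounds (\ref{type}), $O(\nu^{-2})$ for the bounds of \cite{RS,S21}, and $O(\nu^{-3})$ for the recent optimized bounds of Segura and Suzuki \cite{SS}, where this comparison is made. The last rate appears to be the best one known.

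We show that Segura's theorem is the first case of an interpolation theorem for the functions
\begin{equation}\label{gen}
\frac{Q+\sqrt{Q^2+PR}}{xR},\qquad \deg P\le n,\quad \deg Q,\ \deg R\le n-1,
\end{equation}
where $P,Q,R$ are polynomials in $x^2$. Leaving the precise statements for later, the results are these.
\begin{enumerate}
\item For $\nu>n-1/2$ one can prescribe any $3n$ contacts with $\Phi_\nu$ in $[0,+\infty]$, and no more. The interpolant is unique, and the sign of its error is known wherever it is real and positive (Theorem \ref{main}). This fails for $n-3/2<\nu<n-1/2$.
\item For $n=1$ the interpolant is always of the form (\ref{type}), and the sign rule holds for all $x>0$. The exact ranges of $\nu$ in Segura's theorem follow (Theorems \ref{three} and \ref{ranges}).
\item For $n\ge2$ and $\nu\ge20n$ the sign rule also holds for all $x>0$, and the relative error is at most $(15n/\nu)^n$, uniformly in $x$ and in the nodes. No function (\ref{gen}) has a better order in $\nu$ (Theorem \ref{large}).
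\end{enumerate}
In particular, both ratios have upper and lower bounds with a single square root, and with coefficients rational in $\nu$, whose accuracy is as high as desired at $x=0$, at $x=+\infty$ and for large $\nu$ simultaneously.

The functions (\ref{gen}) are quadratic, or Hermite--Pad\'e, approximants \cite{Sh}. Our proofs count the zeros of a quadratic expression in $\Phi_\nu$ by variation diminishing arguments of a classical kind \cite{Ka,PS}. Power series were used by Yang and Zheng \cite{YZ} to study the first kind bounds (\ref{type}) which are sharp at $0$. The use of Mellin transforms for polynomial combinations of Macdonald functions is familiar from multiple orthogonality \cite{VY}.

Section \ref{review} recalls the results that we need. Section \ref{class} associates a polynomial with each function (\ref{gen}). Section \ref{zeros} counts zeros and determines all the orders $\nu$ for which the count is valid. The bounds are derived in Section \ref{best}. Formulas for products of Bessel functions are gathered in the Appendix.

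\section{Review of previous results}\label{review}

The two ratios will be treated together. In \emph{case I} we take $\nu>-1$, $\sigma=1$, $y=I_\nu$ and $\tilde y=K_\nu$. In \emph{case K} we take $\sigma=-1$, $y=K_\nu$ and $\tilde y=I_\nu$. Put
$$
\phi=\nu+\sigma\frac{xy'}{y}=x\Phi_\nu(x),\qquad \psi=\nu+\sigma\frac{x\tilde y'}{\tilde y}.
$$
In case K, changing $\nu$ to $-\nu$ changes $\phi$ to $\phi-2\nu$. All our families are invariant under such a translation, so we assume $\nu\ge0$ in that case unless otherwise stated. Since $\psi$ is $-xK_{\nu-1}/K_\nu$ or $-xI_{\nu+1}/I_\nu$, and by the Wronskian relation,
$$
\psi<0,\qquad \phi-\psi=\frac1{I_\nu K_\nu}>0 .
$$
Throughout, $t=x^2$ and $\theta=t\,d/dt$. Rising and falling factorials are written $(a)_k$ and $a^{\underline k}$.

\subsection{Bounds with three parameters}

We call (\ref{type}) sharp at $0$ if $\alpha+\beta=\phi(0^+)$, and sharp at $+\infty$ if $\gamma=1$. For $x_s\in\{0,+\infty\}$, consider the following assertion.

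\begin{quote}
$S(x_s)$: for every $x_*>0$ there is a function (\ref{type}) which is sharp at $x_s$, tangent to $\Phi_\nu$ at $x_*$, and a bound for $\Phi_\nu$ on $(0,+\infty)$. In case I it is an upper bound if $x_s=0$ and a lower bound if $x_s=+\infty$. In case K the directions are reversed.
\end{quote}

\begin{theorem}[{\cite[Section 5]{S23}}]\label{old}
In case I, $S(0)$ holds for $\nu\ge0$ and $S(+\infty)$ for $\nu\ge1/2$. In case K, $S(0)$ holds for $\nu\ge2$ and $S(+\infty)$ for $\nu>1/2$.
\end{theorem}

The second assertion goes back to \cite{HG13}. For smaller $\nu$, these papers cover some of the tangency points. We shall not use Theorem \ref{old}. We do use a consequence of the bounds of accuracies $(1,1)$ and $(2,1)$ in \cite[Tables 1 and 2]{S23}:
\begin{equation}\label{amos}
r-1<\frac{xI_\nu'}{I_\nu}<r<-\frac{xK_\nu'}{K_\nu}<r+1,\qquad r=\sqrt{\nu^2+x^2},\quad\nu\ge1 .
\end{equation}

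\subsection{Rules of signs}

Zeros are always counted with multiplicity, and zero terms are ignored when counting sign changes. The first two rules below are due to Descartes and Laguerre \cite[Part V, Chapter 1]{PS}.
\begin{enumerate}
\item[(R1)] A nonzero power series has no more positive zeros inside its disc of convergence than its coefficients have sign changes.
\item[(R2)] If $H$ is not almost everywhere zero and changes sign $k$ times on $(0,+\infty)$, then $\int_0^\infty(t/\tau)^be^{-t/\tau}H(\tau)\,d\tau/\tau$, supposed absolutely convergent for $t>0$, has at most $k$ positive zeros. This operation multiplies the Mellin transform $\int_0^\infty t^{s-1}H(t)\,dt$ by $\Gamma(s+b)$.
\item[(R3)] The weighted partial sums $v_0=u_0$, $v_j=\omega_jv_{j-1}+u_j$, with $\omega_j>0$, have the same first nonzero term as $(u_j)$ and no more sign changes.
\end{enumerate}
The third rule holds because adding a positive multiple of a term to its right neighbour never increases the number of sign changes.

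\section{Classification of the approximations}\label{class}

\subsection{Degree and accuracy}

Fix $n\ge1$. Let $\cQ_n$ be the space, of dimension $3n+1$, of real polynomials
$$
F(t,Y)=P(t)+2Q(t)Y-R(t)Y^2,\qquad \deg P\le n,\quad\deg Q,\ \deg R\le n-1 .
$$
A nonzero $F\in\cQ_n$ gives an \emph{approximation of degree $n$} to $\phi$, namely
$$
Y_F(x)=\frac{Q+\sqrt{Q^2+PR}}{R}.
$$
More precisely, $Y_F$ is defined at $x$ if $F(t,\cdot)$ is not identically zero and has a real root with $RY\ge Q$. That root is unique, and it is $Y_F(x)$. This convention includes the points where $R=0$ and $Q<0$.

We say that $Y_F$ has $k\ge1$ \emph{contacts} at $x_0\in(0,+\infty)$, at $0$, or at $+\infty$ if it is defined near that point and, respectively,
$$
Y_F-\phi=o(|x-x_0|^{k-1}),\qquad o(x^{2k-2}),\qquad o(x^{2-k}).
$$
In other words, $k$ terms of the expansion of $\phi$ are reproduced. Contacts at $0$ are considered only for $\nu>0$. In case K we also require $k<\nu+1$ at $0$, as in \cite{S23}, because the expansion in powers of $x^2$ goes no further.

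A \emph{system of nodes} consists of $m$ nodes at $0$ (with this restriction), $\ell$ nodes at $+\infty$, and positive nodes $x_1\le\dots\le x_N$. We say that $Y_F$ interpolates at the system if it has as many contacts at each node as the multiplicity of that node. When $N=0$ we speak of accuracy $(m,\ell)$.

\subsection{The polynomial associated with an approximation}

Write $F[Y,Z]=P+Q(Y+Z)-RYZ$ and
$$
f=F[\phi,\phi]=F(t,\phi),\qquad g=F[\phi,\psi],\qquad h=F[\psi,\psi].
$$
Define polynomials $\pi_j$ by collecting the powers of $t$, written on the left, in
\begin{equation}\label{op}
P+tR+2Q(\nu+\sigma\theta)-2R\,\theta(\theta+\sigma\nu)=\sum_{j=0}^nt^j\pi_j(\theta).
\end{equation}
They have degree at most two, and $\pi_n$ is a constant. Set
$$
\rho(\theta)=\theta(\nu^2-\theta^2),\qquad q(\theta)=(\hf-\theta)_n,\qquad
e_j(\theta)=(j+\hf-\theta)_{n-j}\prod_{i=0}^{j-1}\rho(\theta-i).
$$
The polynomial associated with $F$ is
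\begin{equation}\label{symbol}
p(\theta)=\sum_{j=0}^n\pi_j(\theta-j)\,e_j(\theta),\qquad \deg p\le3n .
\end{equation}
We also need solutions of
\begin{equation}\label{ode}
\rho(\theta)W=(n+\hf-\theta)(tW).
\end{equation}
The Appendix gives three of them, $W_{II}$, $W_{KK}$ and $W_{IK}$, which $q(\theta)$ maps to $I_\nu^2$, $K_\nu^2$ and $I_\nu K_\nu$. All three exist when $\nu>n-1/2$, and $W_{KK}$ exists for every $\nu$.

\begin{lemma}\label{alg}
\begin{enumerate}
\item[(a)] $q(\theta)(y^2f)=p(\theta)y^2$.
\item[(b)] If $W$ solves (\ref{ode}) and $q(\theta)W$ is $y^2$, $y\tilde y$ or $\tilde y^2$, then $p(\theta)W$ is $y^2f$, $y\tilde yg$ or $\tilde y^2h$, respectively.
\item[(c)] If $q(\nu+j)\ne0$ for $j=0,1,\dots$, then $F\mapsto p$ is a bijection from $\cQ_n$ onto the polynomials of degree at most $3n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $y_1,y_2\in\{I_\nu,K_\nu\}$, $w=y_1y_2$ and $u_i=xy_i'/y_i$. From $xu_i'=t+\nu^2-u_i^2$ we get
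$$
w(u_1+u_2)=2\theta w,\quad wu_1u_2=(2\theta^2-t-\nu^2)w,\quad \theta(wu_1u_2)=(t+\nu^2)\theta w .
$$
By the first two identities, the operator (\ref{op}) maps $w$ to $wF[\nu+\sigma u_1,\nu+\sigma u_2]$. By the last two, $w$ solves (\ref{ode}) with $n=0$.

Since $t^j\theta=(\theta-j)t^j$, iteration of (\ref{ode}) gives
$$
(n+\hf-\theta)_j(t^jW)=\prod_{i=0}^{j-1}\rho(\theta-i)\,W,
$$
and the same formula with $n=0$ holds for $w$. Hence $q(\theta)(t^jw)=e_j(\theta)w$ for $j\le n$. If $q(\theta)W=w$, we also have $t^jw=q(\theta-j)(t^jW)=e_j(\theta)W$. Applying $\pi_j(\theta-j)$ and summing proves (a) and (b).

As a function of $t$, $xI_\nu'/I_\nu$ is meromorphic with infinitely many poles, so it is not algebraic. If $p=0$, part (b) with $W=W_{II}$ therefore forces $F=0$. Comparing dimensions gives (c).
\end{proof}

We shall expand $p$ in a basis adapted to the origin. Let $a_1\le a_2\le\cdots$ be the terms of the three progressions $j-\nu$, $j$ and $j+\nu$ ($j\ge0$), listed together with repetitions. Put
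$$
p_k(\theta)=(\nu-\theta)_k\quad\mbox{in case I},\qquad p_k(\theta)=\prod_{i=1}^k(\theta-a_i)\quad\mbox{in case K}.
$$
In case K we have $p_k=(\theta+\nu)^{\underline k}$ whenever $k<\nu+1$.

\begin{lemma}\label{ends}
Let $p\neq0$ have degree $d$ and leading coefficient $\lambda$.
\begin{enumerate}
\item[(a)] As $x\to+\infty$, $f\sim(-1)^n\lambda(\sigma x)^{d-n}$ and $g/t^n\to\pi_n$. Moreover
\begin{equation}\label{pin}
\pi_n\prod_{i=1}^n\rho(i-\hf)=p(n-\hf).
\end{equation}
\item[(b)] Let $\nu>n-1/2$ and $m\ge1$, with $m<\nu+1$ in case K. Then $g(0^+)=p(0)/q(0)$, and $f=o(t^{m-1})$ at $0$ if and only if $p_m$ divides $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The function $f$ has an asymptotic expansion in decreasing powers of $x$ which can be differentiated termwise. On such functions, the operation $v\mapsto y^{-2}\theta(y^2v)=\theta v+\sigma(\phi-\nu)v$ multiplies the leading term by $\sigma x$. The behaviour of $f$ thus follows from Lemma \ref{alg}(a). That of $g$ follows from $\phi\sim x$ and $\psi\sim-x$. Equation (\ref{pin}) holds because $e_j(n-1/2)=0$ for $j<n$.

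(b) Since $\phi(0^+)=2\nu$ and $\psi(0^+)=0$, we have $g(0^+)=\pi_0(0)=p(0)/q(0)$. In case I the last assertion is read off from the series (\ref{WII}). In case K, apply $p(\theta)$ to (\ref{WKK}) and move the contour to the left. The $m$ rightmost poles of the gamma quotient are $s=\nu-j$, $0\le j<m$, and they are positive and simple. They contribute nonzero multiples of $p(j-\nu)t^{j-\nu}$, and the remainder is $o(t^{m-1-\nu})$. It remains to divide by $K_\nu^2$, which is asymptotic to a multiple of $t^{-\nu}$.
\end{proof}

\subsection{A formula for the error}

\begin{lemma}\label{error}
\begin{enumerate}
\item[(a)] Wherever $Y=Y_F$ is defined, $g^2\ge fh$ and
\begin{equation}\label{err1}
(Y-\phi)\bigl(g+\sqrt{g^2-fh}\bigr)=f\,(Y-\psi).
\end{equation}
\item[(b)] Suppose that $g>0$ and $g^2\ge fh$ at $x$, and let $\zeta=f/(g+\sqrt{g^2-fh})$. If $\zeta\ne1$, then $Y$ is defined at $x$ and
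\begin{equation}\label{err2}
Y-\phi=\frac{\zeta}{1-\zeta}(\phi-\psi).
\end{equation}
\item[(c)] If $Y$ has $k$ contacts at $x_0$, at $0$ or at $+\infty$, then $f$ is $o(|x-x_0|^{k-1})$, $o(t^{k-1})$ or $o(x^{2n+1-k})$, respectively. The limit of $g$ at that point (of $g/t^n$ at $+\infty$) is nonnegative.
\end{enumerate}
\end{lemma}

\begin{proof}
Direct expansion gives $g^2-fh=(\phi-\psi)^2(Q^2+PR)$. For a root $Y$ of $F$ and any $Z$,
\begin{equation}\label{polar}
F[Y,Z]=(RY-Q)(Y-Z).
\end{equation}
As $F[\cdot,\phi]$ is affine, $(\phi-\psi)F[Y,\phi]=f(Y-\psi)-g(Y-\phi)$. Together with $RY-Q=\sqrt{Q^2+PR}$, these identities give (a).

For (b), put $Y=(\phi-\zeta\psi)/(1-\zeta)$. Then
\begin{equation}\label{quad}
(1-\zeta)^2F(t,Y)=f-2g\zeta+h\zeta^2=0 .
\end{equation}
By (\ref{polar}) with $Z=\psi$, we have $(RY-Q)(\phi-\psi)=g-\zeta h=\sqrt{g^2-fh}\ge0$. So $Y=Y_F$.

In (c), the first statement follows from $f=(\phi-Y)(2Q-R(\phi+Y))$. Near the point of contact $Y>\psi$, so $F[Y,\psi]\ge0$ by (\ref{polar}). Passing to the limit gives the second.
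\end{proof}

Two things are therefore needed. We must count the zeros of $f$, and we must show that $g$ keeps its sign, so that all the contacts occur on the same branch of the square root.

\section{The number of zeros}\label{zeros}

\begin{lemma}\label{descartes}
Let $\nu>n-1/2$ in case I and $\nu\ge0$ in case K. If $p=\sum_{k=0}^{3n}\lambda_kp_k\ne0$, the number of positive zeros of $f$ is at most the number of sign changes of the sequence $\mu_k=(-1)^k\lambda_k$.
\end{lemma}

We prove the lemma separately for the two ratios.

\subsection{Zeros for $I_{\nu-1}(x)/I_\nu(x)$}

\begin{proof}[Proof of Lemma \ref{descartes} in case I]
By Lemma \ref{alg}(b) and (\ref{WII}),
$$
I_\nu^2f=\sum_{j\ge0}\frac{c_j\,p(\nu+j)}{q(\nu+j)}\,t^{\nu+j},\qquad p(\nu+j)=\sum_kk!\,\mu_k\binom jk .
$$
All the numbers $c_j/q(\nu+j)$ have the same sign. The sequence $p(\nu+j)$ is obtained from the constant sequence $(3n)!\,\mu_{3n}$ by prefixing $k!\,\mu_k$ and taking partial sums, for $k=3n-1,\dots,0$ in turn. Now apply (R3) and (R1).
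\end{proof}

Since $\dim\cQ_n=3n+1$, one can always prescribe $3n$ zeros of $f$. The next theorem says exactly when there can be no more.

\begin{theorem}\label{chebI}
Let $\nu>-1$. The function $F(x^2,xI_{\nu-1}/I_\nu)$ has at most $3n$ positive zeros for every nonzero $F\in\cQ_n$ if and only if
$$
\nu\in\{\tfrac12,\tfrac32,\tfrac52,\dots\}\cup[n-\hf,+\infty),\qquad\mbox{or}\qquad\nu=-\hf\mbox{ and $n$ is even}.
$$
\end{theorem}

\begin{proof}
The condition on $\nu$ says precisely that $(-1)^nq(\nu+j)\ge0$ for all $j\ge0$. Let $E=\{j\ge0:q(\nu+j)=0\}$, $e=|E|\le n$ and $\Pi(\theta)=\prod_{j\in E}(\theta-\nu-j)$. Write $I_\nu^2f=\sum f_jt^{\nu+j}$. By Lemma \ref{alg}(a),
\begin{equation}\label{coef}
q(\nu+j)f_j=p(\nu+j)c_j .
\end{equation}
Thus $p=\Pi\tilde p$ with $\deg\tilde p\le3n-e$. The map $F\mapsto(\tilde p,(f_j)_{j\in E})$ is injective because $\phi$ is not algebraic, and so it is bijective. Also
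\begin{equation}\label{reduced}
\Pi(\theta)(I_\nu^2f)=\sum_{j\notin E}\omega_j\,\tilde p(\nu+j)\,t^{\nu+j},\qquad\omega_j=\frac{c_j\Pi(\nu+j)^2}{q(\nu+j)} .
\end{equation}

Suppose that the condition holds. If $\tilde p\ne0$, the right side of (\ref{reduced}) has at most $3n-e$ positive zeros by (R1), and Rolle's theorem allows $f$ at most $3n$. If $\tilde p=0$, then $I_\nu^2f$ has at most $e$ terms, and (R1) applies directly.

Suppose instead that $(-1)^nq(\nu+j_0)<0$ for some $j_0$. Necessarily $j_0\le n$. On polynomials $v$ of degree at most $3n-e$, consider the quadratic form
$$
(-1)^n\sum_{j\notin E}\omega_j\,v(\nu+j)^2\,t^{\nu+j}.
$$
For small $t$ it is negative at $v=\prod_{j<j_0}(\theta-\nu-j)$. For large $t$ it is positive definite: the terms with $j>n$ are nonnegative, and those with $n<j\le4n+1$ form a definite form which dominates the terms with $j\le n$. The form is therefore singular at some $t_0>0$.

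Take $\tilde p\ne0$ in its kernel. Then (\ref{reduced}) vanishes to order at least $3n-e+1$ at $t_0$. Choose the $e$ free coefficients $f_j$, $j\in E$, so that $I_\nu^2f$ vanishes to order at least $e$ at $t_0$. Equation (\ref{reduced}) then shows that this zero has order at least $3n+1$.
\end{proof}

\subsection{Zeros for $K_{\nu+1}(x)/K_\nu(x)$}

Here we use the operator $T_bH(t)=t^b\int_t^\infty\tau^{-b-1}H(\tau)\,d\tau$. It satisfies $(b-\theta)T_bH=H$, and it divides the Mellin transform by $s+b$.

\begin{proof}[Proof of Lemma \ref{descartes} in case K]
The three progressions have at least $n+\frac12+\nu$, $n+1$ and $n+\frac12-\nu$ terms smaller than $n+\frac12$. Hence $a:=a_{3n+1}<n+\frac12$. For suitable $a',a''\ge-\nu$,
$$
\Gamma(s-\nu)\Gamma(s)\Gamma(s+\nu)\prod_{i=1}^{3n}(s+a_i)=\Gamma(s+a)\Gamma(s+a')\Gamma(s+a'').
$$
By (\ref{WKK}), the Mellin transform of $K_\nu^2f=p(\theta)W_{KK}$ is therefore $\frac{\sqrt\pi}2\Gamma(s+a')\Gamma(s+a'')$ times
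\begin{equation}\label{mel}
\frac{\Gamma(s+a)}{\Gamma(s+n+\frac12)}\sum_{k=0}^{3n}\mu_k\prod_{i=k+1}^{3n}\frac1{s+a_i}.
\end{equation}
Let $\eta=n+\frac12-a>0$. Put $\beta_j(t)=t^a(1-t)^{\eta+j-1}/\Gamma(\eta+j)$ on $(0,1)$, and $\beta_j=0$ elsewhere. The Mellin transform of $\beta_0$ is the gamma quotient in (\ref{mel}). So (\ref{mel}) is the transform of $H_{3n}$, where
$$
H_0=\mu_0\beta_0,\qquad H_k=\mu_k\beta_0+T_{a_k}H_{k-1}.
$$
All these transforms converge absolutely for $s>\nu$. By two applications of (R2), it suffices to bound the number of sign changes of $H_{3n}$.

By induction, $H_k/\beta_0$ is analytic in $|1-t|<1$, so $H_k$ is a convergent series in the $\beta_j$ on $(0,1)$. For $j\ge1$,
$$
(a_k-\theta)\beta_j=\beta_{j-1}-(n-\hf+j-a_k)\beta_j .
$$
Consequently, if $H_{k-1}=\sum_{j\ge0}u_j\beta_j$, then $T_{a_k}H_{k-1}=\sum_{j\ge0}v_j\beta_{j+1}$, where
$$
v_0=u_0,\qquad v_j=(n-\hf+j-a_k)v_{j-1}+u_j .
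$$
The weights are positive because $a_k<n+\frac12$. Thus the coefficients of $H_k$ are obtained from those of $H_{k-1}$ by taking weighted partial sums and prefixing $\mu_k$. By (R3), the coefficients of $H_{3n}$ have no more sign changes than $(\mu_{3n},\dots,\mu_0)$. Rule (R1), in the variable $1-t$, completes the proof.
\end{proof}

For the second kind there is thus no restriction on the order.

\begin{theorem}\label{chebK}
For every real $\nu$ and every $F\in\cQ_n$, the function $F(x^2,xK_{\nu+1}/K_\nu)$ either vanishes identically or has at most $3n$ positive zeros.
\end{theorem}

\begin{proof}
We may take $\nu\ge0$. If $p=0$, then $f=0$ by Lemma \ref{alg}(b). Otherwise Lemma \ref{descartes} applies.
\end{proof}

\section{Best possible bounds}\label{best}

\subsection{Best bounds of degree $n$}

The following lemma settles the question of the branch.

\begin{lemma}\label{branch}
Let $\nu>n-1/2$ and $0\le k\le3n$. Then $p_k(0)\ge0$, $p_k(n-\frac12)>0$, and $p_k(\theta)W_{IK}>0$ for all $t>0$.
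\end{lemma}

\begin{proof}
Put $\kappa=n-\frac12$. By (\ref{WIK}), $W_{IK}$ is a positive multiple of $\cJ(-\kappa,\nu+1,\nu)$. In case I the first two statements are clear, and (\ref{contig}) gives
$$
p_k(\theta)\cJ(-\kappa,\nu+1,\nu)=\cJ(-\kappa,\nu+1,\nu+k)>0 .
$$

In case K, the first progression has at least $2n$ terms below $\kappa$, the second has $n$, and the third has none. Hence $a_{3n}<\kappa$ and $p_k(\kappa)>0$. Either $a_1,\dots,a_k$ are all negative or one of them is zero, so $p_k(0)\ge0$. Since the $a_i$ are ordered, $p_k=(\theta+\nu)^{\underline i}\,\theta^{\underline j}$ with $j\le n$, $i-1-\nu\le j$ and $i-1-\nu<\kappa$. By (\ref{contig}),
$$
p_k(\theta)\cJ(-\kappa,\nu+1,\nu)=\kappa^{\underline j}\,t^j\,\cJ(j-\kappa,\ \nu+1-i+j,\ \nu-j).
$$
The three inequalities say that $\kappa^{\underline j}>0$ and that the positivity criterion (\ref{Jpos}) applies.
\end{proof}

\begin{theorem}\label{main}
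Let $n\ge1$ and $\nu>n-1/2$. In case I or case K, take any system of nodes with $m+N+\ell=3n$.
\begin{enumerate}
\item[(a)] Exactly one approximation $Y$ of degree $n$ interpolates $\phi$ at these nodes. No approximation of degree $n$ has $3n+1$ contacts.
\item[(b)] At every $x>0$ where $Y$ is defined and positive,
\begin{equation}\label{sign}
\sgn\bigl(Y(x)-\phi(x)\bigr)=(-\sigma)^n(-1)^m\sgn\prod_{i=1}^N(x_i-x).
\end{equation}
\item[(c)] In case I, and in case K with $n$ even, $Y$ is defined and (\ref{sign}) holds at every $x>0$ where the right side of (\ref{sign}) is not positive.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemmas \ref{alg}(c), \ref{ends} and \ref{error}(c), if $Y_F$ interpolates then
\begin{equation}\label{conds}
0\ne p=\sum_{k=m}^{3n-\ell}\lambda_kp_k\quad\mbox{and $f$ vanishes at }x_1,\dots,x_N
\end{equation}
with multiplicities. Lemma \ref{descartes} then gives $N\le3n-\ell-m$. This argument applies to systems of any size, and so it excludes $3n+1$ contacts.

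For our system, (\ref{conds}) imposes $N$ linear conditions on $N+1$ coefficients, so it has a solution. By Lemma \ref{descartes}, the $N+1$ numbers $(-1)^k\lambda_k$ have $N$ sign changes. Hence all the $\lambda_k$ are nonzero and of the same sign, the solution is unique up to a factor, and $f$ has no further positive zeros. Choose the factor so that all $\lambda_k>0$.

Lemmas \ref{alg}(b) and \ref{branch} now give $g>0$ on $(0,+\infty)$, and (\ref{pin}) gives $\pi_n>0$. Since $p_m(0)>0$, we also have $g(0^+)>0$. By Lemma \ref{error}(c), $Y_{-F}$ does not interpolate.

To see that $Y_F$ does, apply Lemma \ref{error}(b). At a finite node, $f\to0$, $h$ is bounded and $g$ has a positive limit. So $Y_F$ is defined nearby, and $Y_F-\phi=O(f)$. At $+\infty$, if $\ell\ge1$, we have $f=O(x^{2n-\ell})$, $h=O(x^{2n})$ and $g\sim\pi_nx^{2n}$. So $Y_F$ is defined for large $x$, and $Y_F-\phi=O(x^{1-\ell})$. This proves (a).

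The degree of $p$ is $d=m+N$, and its leading coefficient has the sign $(-\sigma)^d$. By Lemma \ref{ends}(a), $f$ has the sign $(-\sigma)^n(-1)^d$ for large $x$. As we know all its zeros, $\sgn f$ equals the right side of (\ref{sign}) for every $x>0$. By (\ref{err1}), $Y-\phi$ has the sign of $f$ wherever $Y>\psi$. Since $\psi<0$, (b) follows.

In the situations of (c) we have $h>0$. In case I this holds because $(\nu-\theta)_kW_{KK}>0$, by (\ref{Gpos}). In case K with $n$ even it follows from (\ref{WII}), because $p_k(\nu+j)>0$ and $q(\nu+j)>0$. If $f\le0$, then $g^2\ge fh$ and $\zeta\le0$, and Lemma \ref{error}(b) gives (c).
\end{proof}

When all the nodes are at the endpoints, we simply have $p=p_m$. The bound of accuracy $(m,3n-m)$ is then found by solving the linear equations (\ref{symbol}), and its coefficients are rational functions of $\nu$.

\begin{remark}\label{sharp}
The threshold $n-1/2$ cannot be lowered for either ratio. Let $n-\frac32<\nu<n-\frac12$, and suppose that $Y_F$ has accuracy $(0,3n)$. By Lemmas \ref{alg}(c), \ref{ends}(a) and \ref{error}(c), $p$ is a nonzero constant and $\pi_n\ge0$. Exactly one factor of the product in (\ref{pin}) is negative, and none is zero, so $\pi_n>0$ and $p<0$. By (\ref{err1}), the error for large $x$ has the sign $-(-\sigma)^n$, contrary to (\ref{sign}).
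\end{remark}

\begin{remark}\label{nonreal}
The interpolant need not be real for all $x$. Take $n=2$ and accuracy $(0,6)$, so that $p=1$. At $t=0$ we have $g=1/q(0)$, while $f$ and $h$ are the two numbers $1/q(\pm\nu)$. Thus
$$
g^2-fh\to\frac{16}9-\frac1{(\nu^2-\frac14)(\nu^2-\frac94)}\qquad(x\to0^+),
$$
which is negative for $3/2<\nu<\sqrt{5/2}$. We show below that the proviso in Theorem \ref{main}(b) can be dropped when $n=1$ and when $\nu\ge20n$.
\end{remark}

\subsection{Best bounds of degree one}

\begin{theorem}\label{three}
Let $\nu>1/2$. For any system of three nodes, the interpolant of degree one is $xB(\alpha,\beta,\gamma,x)$ with $\beta\ge0$ and $\gamma>0$, and (\ref{sign}) holds for all $x>0$.
\end{theorem}

\begin{proof}
Keep the normalization $\lambda_k\ge0$, and write $P=P_0+P_1t$. By (\ref{symbol}), the coefficient of $\theta^3$ in $p$ is $R-P_1$, and $R+P_1=p(\frac12)/\rho(\frac12)$. The quotient $p_3(\frac12)/\rho(\frac12)$ equals $2\nu+3$ in case I and $\max\{1,2\nu-3\}$ in case K. Using Lemma \ref{branch}, we get
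$$
R+P_1\ge\lambda_3=|R-P_1|.
$$
The inequality is strict: if $m<3$ then $\lambda_mp_m(\frac12)>0$, and $m=3$ requires $\nu>2$ in case K. So $R>0$ and $\gamma^2=P_1/R>0$.

Next, $F(0,\nu-\sigma\nu)=\pi_0(-\nu)=p(-\nu)/(\nu+\frac12)\ge0$. The concave quadratic $F(0,\cdot)$ therefore has real roots, and $\beta^2=(Q^2+P_0R)/R^2\ge0$.

Thus $Y$ is defined and continuous on $(0,+\infty)$. By (\ref{err1}) it never equals $\psi$, and near a node it exceeds $\psi$. Hence $Y>\psi$ everywhere, which is all that the proof of (\ref{sign}) needs.
\end{proof}

We can now replace the ranges in Theorem \ref{old} by exact ones. The part concerning $S(0)$ in case I overlaps with \cite{YZ}, where this family is studied for negative orders as well.

\begin{theorem}\label{ranges}
In case I, with $\nu>-1$, $S(0)$ holds if and only if $\nu\ge-1/2$, and $S(+\infty)$ holds if and only if $\nu\ge1/2$. In case K, with $\nu$ real, each of $S(0)$ and $S(+\infty)$ holds if and only if $|\nu|\ge1/2$.
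\end{theorem}

\begin{proof}
We begin with sufficiency. For $\nu>1/2$, apply Theorem \ref{three} to the nodes $x_s,x_*,x_*$. In case K with $\nu=1/2$, the ratio $(1+x)/x$ is itself of the form (\ref{type}), and negative orders follow by translation.

For $S(0)$ in case I with $\nu>-1/2$, choose a nonzero
$$
F=P_1t-2b(Y-2\nu)-R(Y-2\nu)^2
$$
for which $f$ has a double zero at $x_*$. Here $p=(\nu-\theta)v(\theta)$, where
$$
v(\theta)=(1-2\theta)(b+R\theta)+(P_1+R)\theta(\theta+\nu).
$$
We have $f_0=0$, and (\ref{coef}) shows that $f_j$ has the sign of $v(\nu+j)$ for $j\ge1$. By (R1) this sequence changes sign twice, and $f$ has no other positive zero. After rescaling $F$, we thus have $v=(\theta-r_1)(\theta-r_2)$ with $r_1>\nu+1$ and $r_2>\nu+2$, and $f\ge0$. It follows that
$$
b=v(0)>0,\qquad P_1-R=1,\qquad P_1+R=\frac{2v(\frac12)}{\nu+\frac12}>2\nu+3>2 .
$$
Hence $R,P_1>0$, and $f\ge0$ gives the required bound, with $\beta=b/R$, $\alpha=2\nu-\beta$ and $\gamma^2=P_1/R$.

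The two remaining endpoints in case I follow by continuity in $\nu$. Indeed, with $\chi=\phi-2\nu$ and all functions evaluated at $x_*$, the parameters are
$$
\beta=\frac{\chi(x\chi'-\chi)}{2\chi-x\chi'},\quad\gamma^2=\frac{\chi(\chi+2\beta)}{x^2}\qquad(x_s=0),
$$
$$
\alpha=\phi-\frac x{\phi'},\quad\beta^2=\frac{x^2}{\phi'^2}-x^2\qquad(x_s=+\infty).
$$
The denominators are positive for $\chi=x\tanh x$ ($\nu=-1/2$) and for $\phi=x\coth x$ ($\nu=1/2$), respectively.

For necessity we use (\ref{inf}). The function $xB$ is convex, so $S(0)$ implies $\phi-x\phi'\le\phi(0^+)$ for all $x$. Letting $x\to+\infty$ gives $\nu-\frac12\le2\nu$ in case I, and $\nu+\frac12\le\nu+|\nu|$ in case K. On the other hand, $S(+\infty)$ implies $\phi'\le1$ for all $x$, and then (\ref{inf}) gives $\nu^2\ge1/4$. In case I the nonconstant function $\phi-x$ must also decrease from $2\nu$ to $\nu-\frac12$, which rules out $\nu\le-1/2$.
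\end{proof}

\subsection{Some explicit bounds of degree two}

\begin{corollary}\label{two}
Let $\mu=\sigma\nu$, take $A$ and $C$ from a row of Table \ref{tab}, and put
$$
\delta=\sigma\left(\mu+\frac12-\frac{C}{2(x^2+A)}\right),\qquad
Y=2\nu-\delta+\sqrt{\delta^2+x^2-\frac{(\mu+\frac12)x^2}{x^2+A}} .
$$
Then $Y/x$ is a strict bound for $\Phi_\nu(x)$ for all $x>0$, with the accuracy, type and range shown.
\end{corollary}

\begin{table}[ht]
\centering
\begin{tabular}{cccccc}
$(m,\ell)$&$A$&$C$&Range (I)&Range (K)&Type\\ \hline
$(1,5)$&$(\mu-\frac12)(\mu+2)$&$\mu^2-\frac14$&$\nu>\frac32$&$\nu>2$&L\\[2pt]
$(2,4)$&$(\mu+\frac12)(\mu+\frac52)$&$\mu^2-\frac14$&$\nu>\frac32$&$\nu>\frac52$&U\\[2pt]
$(3,3)$&$(\mu+1)(\mu+\frac72)$&$(\mu+1)(\mu-\frac52)$&$\nu>\frac32$&$\nu>\frac72$&L
\end{tabular}
\caption{Lower (L) and upper (U) bounds of degree two. Here $\mu=\nu$ for $I_{\nu-1}/I_\nu$ and $\mu=-\nu$ for $K_{\nu+1}/K_\nu$.}
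\label{tab}
\end{table}

\begin{proof}
In these ranges $A>\max\{0,\mu+\frac12\}$, so $Y$ is real and larger than $2\nu$. The function $\chi=\sigma(\phi-2\nu)$ satisfies $\chi^2+(2\mu+1)\chi-t=\chi-x\chi'$. Hence $Y=Y_F$ for an $F\in\cQ_2$ with $R=t+A$, $\pi_2=2$ and
$$
-f=(t+A)(\chi-x\chi')-C\chi+(\mu+\hf)t .
$$
By (\ref{inf}), as $x\to+\infty$,
$$
-f=\sigma(\mu^2-\tfrac14-C)x+\tfrac32(\mu^2-\tfrac14)+(\mu+\hf)(C-A)+O(x^{-1}).
$$
At the origin $f$ always vanishes. By (\ref{zero}), its term in $t$ vanishes if $A+C=(\mu+1)(2\mu+1)$, and its term in $t^2$ vanishes if $3A+C=4(\mu+1)(\mu+2)$. By Lemma \ref{ends}, in each row $p$ is therefore a positive multiple of $p_m$, and Theorem \ref{main} applies.
\end{proof}

\subsection{Accuracy for large $\nu$}

The interpolants are positive combinations of the forms with $p=p_k$, so it is enough to estimate these. Recall that $r=\sqrt{\nu^2+x^2}$.

\begin{lemma}\label{est}
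Let $\nu\ge20n$ and $0\le k\le3n$. In both cases, for all $x>0$,
\begin{equation}\label{upper}
\frac{|p_k(\theta)W_{II}|}{I_\nu^2},\ \frac{|p_k(\theta)W_{KK}|}{K_\nu^2}\le12^n\nu^{k-3n}r^{2n},
\end{equation}
and, if $n\ge2$,
\begin{equation}\label{lower}
\frac{p_k(\theta)W_{IK}}{I_\nu K_\nu}\ge\frac{0.48^n}{(\frac12)_n}\,\nu^{k-2n}r^{2n}.
\end{equation}
For fixed $n\ge1$, the left side of (\ref{lower}) is $O(\nu^k)$, uniformly for $x\le2\nu$.
\end{lemma}

\begin{proof}
In this range $p_k=(\theta+\nu)^{\underline k}$ in case K. For $\mu\ge1$, the recurrence relations and monotonicity in the order give $\frac x2I_{\mu-1}\le(\mu+\frac x2)I_\mu$ and $\frac x2K_{\mu+1}\le(\mu+\frac x2)K_\mu$. Apply Leibniz's rule in $t$ to $(x^\nu I_\nu)^2$ and $(x^{-\nu}K_\nu)^2$. With the binomial and Vandermonde identities, we get
\begin{align}
(\theta+\nu)^{\underline{2n}}I_\nu^2&=\Bigl(\frac x2\Bigr)^{2n}\sum_i\binom{2n}iI_{\nu-i}I_{\nu-2n+i}\le(2\nu+x)^{2n}I_\nu^2,\label{LI}\\
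(\nu-\theta)_{2n}K_\nu^2&=\Bigl(\frac x2\Bigr)^{2n}\sum_i\binom{2n}iK_{\nu+i}K_{\nu+2n-i}\le(2\nu+x)_{2n}K_\nu^2.\label{LK}
\end{align}

\emph{The estimate for $W_{II}$.} In both cases,
$$
|p_k(\nu+j)|\le(2\nu+j)^{\underline k}\le\nu^{k-3n}(2\nu+j)^{\underline{3n}}\le2^n\nu^{k-3n}(2\nu+j)^{\underline{2n}}\,|q(\nu+j)|.
$$
The last step uses $2\nu+j-2n-i+1\le2(\nu+j-i+\frac12)$ for $1\le i\le n$. Now use (\ref{WII}), (\ref{LI}) and $(2\nu+x)^2\le5r^2$.

\emph{The estimate for $W_{KK}$.} Let $V_k=(\nu-\theta)_kW_{KK}$. By (\ref{Gpos}), the functions $V_k$, $-\theta V_k$ and $(-\nu-\theta)_iW_{KK}$ are positive. In particular $V_{k+1}\ge\nu V_k$. Since $(\nu-\theta)_k=\sum_i\binom ki(2\nu)_{k-i}(-\nu-\theta)_i$, in both cases
$$
|p_k(\theta)W_{KK}|\le V_k\le\nu^{k-3n}V_{3n}.
$$
Comparing Mellin transforms, we find
$$
V_{3n}=\prod_{i=1}^n\Bigl(1+(\nu+2n-\hf)T_{i-1/2}\Bigr)(\nu-\theta)_{2n}K_\nu^2 .
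$$
The function $M=(2\nu+2n+x)^{2n}K_\nu^2$ majorizes (\ref{LK}), and $\theta M\le(n-\nu)M$ by (\ref{amos}). So $T_bM\le M/(\nu-n)$ for $b>0$. As $T_b$ preserves inequalities,
$$
V_{3n}\le\Bigl(1+\frac{\nu+2n}{\nu-n}\Bigr)^nM\le\Bigl(\frac{41}{19}\Bigr)^n(5.41\,r^2)^nK_\nu^2\le(12r^2)^nK_\nu^2 .
$$

\emph{The estimates for $W_{IK}$.} With $\kappa=n-\frac12$, we have $2(\frac12)_n\,p_k(\theta)W_{IK}=\cJ(-\kappa,b,c)$. Here $(b,c)$ is $(\nu+1,\nu+k)$ in case I and $(\nu+1-k,\nu)$ in case K. By Kummer's transformation,
$$
\Gamma(b+\lambda)\,{\bf M}(-\lambda,b,-z)=e^{-z}\sum_{j\ge0}\frac{z^j}{j!}\,\frac{\Gamma(b+j+\lambda)}{\Gamma(b+j)} .
$$
Thus $\Lambda(\lambda)=\Gamma(b+\lambda)\cJ(-\lambda,b,c)/\Gamma(c)$ is the moment of order $\lambda$ of a mixture of gamma distributions which does not depend on $\lambda$. By H\"older's inequality, $\Lambda(\lambda)^{1/\lambda}$ increases on $0<\lambda<c$. At integers the Kummer series terminates, and
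$$
\Lambda(1)=b+\frac t{c-1},\qquad\Lambda(n)=\sum_{i=0}^n\binom ni\frac{(b+i)_{n-i}}{(c-i)_i}\,t^i .
$$
For $n\ge2$ we have $\Lambda(\kappa)\ge\Lambda(1)^\kappa$. Also $\Gamma(b+\kappa)\le\Gamma(b)(b+n-1)^\kappa$, by logarithmic convexity. Therefore
$$
\cJ(-\kappa,b,c)\ge\frac{\Gamma(c)}{\Gamma(b)}\Bigl(\frac{b+t/c}{b+n-1}\Bigr)^\kappa\ge0.85^{3n}\nu^{k-1}\Bigl(\frac{0.8\,r^2}{\nu^2}\Bigr)^\kappa,
$$
where we used $b\ge0.85\nu$, $c\le1.15\nu$ and $b+n-1\le1.05\nu$. By (\ref{amos}), $1/(2I_\nu K_\nu)>r-\frac12>0.98r$. Since $0.98\cdot0.85^3\cdot0.8>0.48$, this gives (\ref{lower}).

Finally, for $x\le2\nu$ we have $\Lambda(\kappa)\le\Lambda(n)^{\kappa/n}=O(\nu^\kappa)$. Also $\Gamma(c)/\Gamma(b+\kappa)=O(\nu^{k-1-\kappa})$ and $1/(I_\nu K_\nu)=O(\nu)$. The last assertion follows.
\end{proof}

\begin{theorem}\label{large}
The following holds for both ratios.
\begin{enumerate}
\item[(a)] Let $n\ge2$ and $\nu\ge20n$. For every system of $3n$ nodes, the interpolant $Y$ is defined and positive on $(0,+\infty)$, satisfies (\ref{sign}) there, and
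$$
\left|\frac{Y(x)}{\phi(x)}-1\right|\le\Bigl(\frac{15n}\nu\Bigr)^n,\qquad x>0 .
$$
\item[(b)] For each $n\ge1$ there is $\delta_n>0$ such that, for all large $\nu$, every approximation $Y$ of degree $n$ defined on $[\nu,2\nu]$ satisfies $\sup_{[\nu,2\nu]}|Y/\phi-1|\ge\delta_n\nu^{-n}$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) We have $p=\sum\lambda_kp_k$ with $\lambda_k\ge0$, and $(\frac12)_n\le(n/2)^n$ by the inequality of the means. Lemma \ref{est} therefore gives
$$
|f|,\ |h|\le\varepsilon g,\qquad\varepsilon=(12.5\,n/\nu)^n<0.4 .
$$
Hence $g^2>fh$ and $|\zeta|\le\varepsilon/1.9$. By Lemma \ref{error}(b), $Y$ is defined everywhere, and $|\zeta/(1-\zeta)|\le\varepsilon/1.5$. By (\ref{amos}), $\phi-\psi<2r+1<2\phi$. So (\ref{err2}) bounds the relative error by $\frac43\varepsilon\le(15n/\nu)^n<1$. In particular $Y>0$, and Theorem \ref{main}(b) applies.

(b) If the statement were false, there would be a sequence $\nu\to+\infty$ and forms $F$ with $Y_F/\phi-1=o(\nu^{-n})$ uniformly on $[\nu,2\nu]$. Scale $F$ so that $p=\sum\lambda_k\nu^{-k}p_k$ with $\max|\lambda_k|=1$. Since $\nu^{-k}p_k(\nu z)\to(1-\sigma z)^k$, along a subsequence $p(\nu z)$ tends to a nonzero polynomial $p_\infty(z)$.

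On $[\nu,2\nu]$, Lemma \ref{est} gives $g,h=O(1)$. The quantity $\zeta=(Y_F-\phi)/(Y_F-\psi)$ is $o(\nu^{-n})$ and satisfies (\ref{quad}). Therefore $f=o(\nu^{-n})$ uniformly on that interval.

Fix $\xi\in(1,2)$ and put $t=\nu^2\xi^2e^{\tau/\nu}$ for $0\le\tau\le1$, so that $\theta=\nu\,d/d\tau$. Let $w$ be $y^2$ divided by its value at $\tau=0$. By (\ref{amos}), $w\to e^{z\tau}$ uniformly, where $z=\sigma\sqrt{1+\xi^2}$. Lemma \ref{alg}(a) reads
$$
\nu^{-n}q\Bigl(\nu\frac d{d\tau}\Bigr)(\nu^nfw)=p\Bigl(\nu\frac d{d\tau}\Bigr)w .
$$
In the sense of distributions on $(0,1)$, the left side tends to $0$ and the right side to $p_\infty(z)e^{z\tau}$. As $\xi$ is arbitrary, $p_\infty$ vanishes on an interval, a contradiction.
\end{proof}

\begin{remark}
For the first kind, these bounds can be carried down to any $\nu\ge0$ by the recurrence $\phi_\nu=2\nu+x^2/\phi_{\nu+1}$. Each step reverses the inequality, preserves the contacts and does not increase $|\log(Y/\phi)|$. The degree grows, but there is still only one square root.
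\end{remark}

\subsection{Summary of the best bounds}

Taking all the positive nodes to be double gives the following extension of Theorem \ref{old}.

\begin{theorem}
Let $n\ge1$ and $\nu>n-1/2$. Let $m+2k+\ell=3n$, with $m<\nu+1$ for the second kind ratio, and let $x_1,\dots,x_k$ be distinct positive numbers. There is exactly one function $B$ of the form (\ref{gen}) which reproduces $m$ terms of $\Phi_\nu$ at $0$ and $\ell$ terms at $+\infty$, and is tangent to $\Phi_\nu$ at $x_1,\dots,x_k$. Moreover:
\begin{enumerate}
\item For $I_{\nu-1}/I_\nu$, $B$ is an upper bound if $\ell$ is even and a lower bound if $\ell$ is odd.
\item For $K_{\nu+1}/K_\nu$, $B$ is an upper bound if $m$ is even and a lower bound if $m$ is odd.
\end{enumerate}
These inequalities hold wherever $B$ is defined and positive, and for all $x>0$ if $n=1$ or $\nu\ge20n$. Equality occurs only at $x_1,\dots,x_k$. No other function (\ref{gen}) lies between $B$ and $\Phi_\nu$.
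\end{theorem}

\begin{proof}
Combine Theorems \ref{main}, \ref{three} and \ref{large}, noting that $n+m$ and $\ell$ have the same parity. A function lying between $B$ and $\Phi_\nu$ has the same contacts as $B$, and so it equals $B$.
\end{proof}

The constants $15$ and $20$ have not been optimized. For $n\ge2$ we have not determined the exact set of orders for which all the interpolants are real and positive on the whole half-line.

\section*{Appendix}

The standard formulas used here are in \cite[Chapters 10 and 13]{DLMF}. As $x\to+\infty$,
\begin{equation}\label{inf}
\phi=x+\nu-\frac\sigma2+\frac{\nu^2-\frac14}{2x}+\sigma\frac{\nu^2-\frac14}{2x^2}+O(x^{-3}),
\end{equation}
and the expansion can be differentiated. As $x\to0^+$, with $\mu=\sigma\nu$,
\begin{equation}\label{zero}
\sigma(\phi-2\nu)=\frac t{2(\mu+1)}-\frac{t^2}{8(\mu+1)^2(\mu+2)}+\cdots .
\end{equation}
In case K this is valid up to the term in $t^j$, with error $o(t^j)$, when $j<\nu$.

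\paragraph{The solution $W_{II}$.}
For $\nu>-1$ we have \cite[10.31.3]{DLMF}
$$
I_\nu^2=\sum_{j\ge0}c_jt^{\nu+j},\qquad c_j=\frac{(2\nu+j+1)_j}{4^{\nu+j}\,j!\,\Gamma(\nu+j+1)^2}>0 .
$$
If no $q(\nu+j)$ vanishes, define
\begin{equation}\label{WII}
W_{II}=\sum_{j\ge0}\frac{c_j}{q(\nu+j)}\,t^{\nu+j}.
\end{equation}
Clearly $q(\theta)W_{II}=I_\nu^2$. Equation (\ref{ode}) follows from the relations
$$
\rho(\nu+j+1)c_{j+1}=-(\nu+j+\hf)c_j,\qquad -(\theta+\hf)q(\theta)=(n-\hf-\theta)q(\theta+1).
$$

\paragraph{The solution $W_{KK}$.}
For $s_0>|\nu|$, define
\begin{equation}\label{WKK}
W_{KK}=\frac{\sqrt\pi}2\,\frac1{2\pi i}\int_{s_0-i\infty}^{s_0+i\infty}\frac{\Gamma(s-\nu)\Gamma(s)\Gamma(s+\nu)}{\Gamma(s+n+\frac12)}\,t^{-s}\,ds .
\end{equation}
For $n=0$ this is $K_\nu^2$, by \cite[10.32.19]{DLMF} and the duplication formula. Since $\theta$ multiplies the integrand by $-s$, the functional equation of $\Gamma$ gives (\ref{ode}) and $q(\theta)W_{KK}=K_\nu^2$. We also use that
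\begin{equation}\label{Gpos}
\frac{\Gamma(s+b_1)\Gamma(s+b_2)\Gamma(s+b_3)}{\Gamma(s+n+\frac12)},\qquad\min_ib_i<n+\hf,
\end{equation}
is the Mellin transform of a positive function. That function is the multiplicative convolution of a beta kernel and two kernels $t^be^{-t}$.

\paragraph{The solution $W_{IK}$.}
Let ${\bf M}(a,b,z)=\sum_j(a)_jz^j/(\Gamma(b+j)\,j!)$ be the regularized Kummer function. Since ${\bf M}(a,b,-z)=O(z^{-a})$ as $z\to+\infty$, the integral
$$
\cJ(a,b,c)=\int_0^\infty e^{-u}u^{c-1}\,{\bf M}(a,b,-t/u)\,du
$$
converges for $t>0$ when $a+c>0$. Kummer's transformation ${\bf M}(a,b,-z)=e^{-z}{\bf M}(b-a,b,z)$ shows that
\begin{equation}\label{Jpos}
\cJ(a,b,c)>0\qquad\mbox{if }b\ge0\mbox{ and }b>a .
\end{equation}
We also have
\begin{equation}\label{contig}
\begin{aligned}
(\theta+a)\cJ(a,b,c)&=a\,\cJ(a+1,b,c),\\
(\theta+b-1)\cJ(a,b,c)&=\cJ(a,b-1,c),\\
\tfrac{d}{dt}\cJ(a,b,c)&=-a\,\cJ(a+1,b+1,c-1),\\
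(c-\theta)\cJ(a,b,c)&=\cJ(a,b,c+1).
\end{aligned}
\end{equation}
The first three relations come from the series for ${\bf M}$, and the last from the substitution $u=tv$. Combining them gives
$$
\theta(\theta+b-1)(c-\theta)\cJ=-t(\theta+a)\cJ .
$$
Hence, for $\nu>n-1/2$,
\begin{equation}\label{WIK}
W_{IK}=\frac{\cJ(\frac12-n,\ \nu+1,\ \nu)}{2(\frac12)_n}
\end{equation}
solves (\ref{ode}), and $q(\theta)W_{IK}=\frac12\cJ(\frac12,\nu+1,\nu)$. This last function solves (\ref{ode}) with $n=0$, so it is a linear combination of $I_\nu^2$, $I_\nu K_\nu$ and $K_\nu^2$. It is bounded on $(0,+\infty)$ and tends to $1/(2\nu)$ at the origin. It is therefore equal to $I_\nu K_\nu$.

\end{document}
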